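\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gj}{\mathsf{j}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{The Spectrum of the Quadratic Residue Symbol on Primes: Large Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting eigenvalue distribution of the matrix of quadratic residue symbols between the primes of degree $n$ in $\F_q[t]$. As $q\to\infty$ it is the Kesten--McKay law of the $n$-regular tree. If also $n\to\infty$ with $n=o(\log q)$, it is Wigner's semicircle law. Both statements follow from an asymptotic formula for cyclic sums of residue symbols of every length. We prove the formula by showing that the residue symbol is asymptotically free from the functions of factorization type.
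\end{abstract}

\section{Introduction}

This paper evaluates the sums
\begin{equation}\label{cycle}
T_k(n,q)=\sum_{\substack{P_1,\ldots,P_k\in\F_q[t]\text{ prime}\\ \deg P_i=n}}
\res{P_1}{P_2}\res{P_2}{P_3}\cdots\res{P_k}{P_1}
\end{equation}
for all $k$ and $n$, when $q\equiv1\bmod 4$ is large. The sum is the trace of $M^k$, where $M$ is the symmetric matrix of quadratic residue symbols between the $N\sim q^n/n$ primes of degree $n$. This is the matrix of the quadratic large sieve for primes, with both variables of the same size. If its entries were independent random signs, subject only to reciprocity, then the eigenvalues of $M/\sqrt N$ would follow the semicircle law. Our main result, Theorem \ref{main}, shows that they do when $n\to\infty$ and $n=o(\log q)$. For fixed $n\geq2$ and $q\to\infty$, their limiting density is instead
\begin{equation}\label{density}
\frac{\sqrt{4-4/n-x^2}}{2\pi(1-x^2/n)},\qquad x^2<4-4/n.
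\end{equation}
This is the spectral density of the $n$-regular tree \cite{Ke,Mc}, scaled to have variance $1$.

A large sieve inequality bounds the largest eigenvalue of a matrix of characters. For quadratic characters over $\Z$ the basic inequality is due to Heath-Brown \cite{HB}. Jiang, Lau and Tang \cite{JLT} have recently proved it on dyadic intervals with an absolute constant. The distribution of the other eigenvalues is a finer question. For the additive large sieve, Ramar\'e \cite{R} conjectured that a limiting distribution exists, and Boca and Radziwi{\l}{\l} \cite{BR} proved this. We know of no earlier limit law for the quadratic large sieve on primes of growing degree.

The difficulty is the amount of cancellation required. The sum \eqref{cycle} has $N^k$ terms and must be evaluated with an error of $o(N^{k/2+1})$. Even the best possible large sieve inequality gives only the upper bound $O(N^{k/2+1})$. Cyclic sums over all monic polynomials, suitably weighted, satisfy a functional equation in each variable \cite{W}, but these equations are lost on restricting to primes. Hoang \cite{Ho}, Ellenberg and Shusterman \cite{ES}, and Ma \cite{Ma} obtain cancellation in sums of residue symbols from the homology of braid groups. Here we must in addition isolate a main term close to the square root of the number of terms.

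The closest work in method is that of Kunisky \cite{Ku}. He conjectured a Kesten--McKay law with parameter $2^a$ for certain subgraphs of Paley graphs, and proved it for $a=1$. We follow him in using asymptotic freeness to reduce the limit law to cancellation in twisted cyclic sums. In our setting, the matrix of symbols on all squarefree polynomials of degree $n$ is close to a multiple of an involution. We prove that the primes, which have density $1/n$, are in free position with respect to this involution, as a random subset would be.

Our results require $q$ to be large in terms of $n$. We do not prove the semicircle law for fixed $q$, or for the rational primes, and these problems remain open. We also treat only quadratic symbols, because the norm bound of Section \ref{fe} uses a cancellation special to that case.

The proof occupies three sections. In Section \ref{fe} we bound the matrix of symbols and study the case $n=2$, where this matrix and the M\"obius function generate an infinite dihedral group. In Section \ref{vc} we represent products of such matrices by complexes of sheaves, and compute their vanishing cycles along the diagonal. The result is a tensor product of representations of $S_n$. Each pair of roots gives it a grading by the dihedral group, and we show that no proper nonzero subspace respects all of these gradings. This excludes any constituent which could contribute to the trace. In Section \ref{moments} we compute the moments and make the error term explicit.

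As an example, for fixed $n$ and $q\to\infty$ we obtain
\[
T_4(n,q)\sim\Big(2-\frac1n\Big)N^3,\qquad
T_6(n,q)\sim\Big(5-\frac6n+\frac2{n^2}\Big)N^4.
\]
The Catalan numbers $2$ and $5$ come from the terms of \eqref{cycle} in which the symbols cancel in pairs. The corrections come from the remaining terms, and would be absent for random signs.

\section{Notation and Preliminaries}

Throughout, $q\equiv1\bmod4$, and $\chi$ is the quadratic character of $\F_q^\times$. Primes are monic irreducible polynomials. For monic $f,g$ we have $\res fg=\res gf=\chi(\Res(f,g))$. Let $H_n$ be the set of monic squarefree polynomials of degree $n$. Implied constants may depend on degrees and on the lengths of products, but never on $q$.

For a matrix $A$ indexed by $H_n$, let $\|A\|$ be the operator norm, and put
\[
\tau(A)=q^{-n}\tr A,\qquad \langle A,B\rangle=\tau(AB^*),\qquad \|A\|_2^2=\langle A,A\rangle.
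\]
We write $A\approx B$ if $\|A-B\|_2\ll q^{-1/2}$. Our basic matrix is
\[
J=q^{-n/2}\left(\res fg\right)_{f,g\in H_n}.
\]
Frobenius permutes the roots of $f\in H_n$, defining a conjugacy class $\sigma_f$ in $S_n$. For a representation $\rho$ of $S_n$, let $D_\rho$ be the diagonal matrix with entries $\tr\rho(\sigma_f)$. Counting polynomials of each factorization type gives $\tau(D_\rho)=\dim\rho^{S_n}+O(q^{-1})$.

Let $X$ be the variety of monic squarefree polynomials of degree $n$. We regard its geometric points as $n$-element subsets of the line, and stratify $X\times X$ by $|x\cap y|$. A \emph{kernel} is a bounded constructible complex on $X\times X$ whose cohomology is locally constant on the strata. Coefficients lie in $\overline{\Q}_2\cong\C$. The convolution
\[
K\circ K'=Rp_{13!}(p_{12}^*K\otimes p_{23}^*K')
\]
corresponds to the matrix product of the trace functions $t_K$ and $t_{K'}$. The \emph{constituents} of $K$ are the geometric composition factors of its perverse cohomology sheaves \cite{BBD}. We usually suppress shifts. We write $K^*$ for the Verdier dual of $K$ with the two variables exchanged. By a theorem of Gabber, if $P$ is pure and perverse, then $t_{P^*}$ is proportional to the adjoint matrix $t_P^*$ \cite[Lemma 1.8.1]{K3}.

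Let $\cJ$ be the rank one local system of $\sqrt{\Res}$, extended by zero. Let $\cD_\rho$ be the local system attached to $\rho$, placed on the diagonal. A \emph{chain} is a kernel
\[
K(\rho_1,\ldots,\rho_m)=\cJ\circ\cD_{\rho_1}\circ\cJ\circ\cdots\circ\cD_{\rho_m}\circ\cJ,\qquad m\geq0.
\]
Its trace function is a multiple of $JD_{\rho_1}J\cdots D_{\rho_m}J$. Over finite fields we use only chains, their constituents, and kernels $K\circ P^*$ where $K$ is a chain and $P$ is a constituent of $K$. We need two standard facts about them.

\begin{lemma}\label{specialize}
In every odd characteristic, specialization gives a bijection between the constituents of these kernels over $\C$ and over $\overline{\F}_q$. It is compatible with convolution and with $P\mapsto P^*$.
\end{lemma}
\begin{proof}
Work over the strict henselization of $\Z$ at the characteristic. After ordering the roots and fixing their coincidences, each space involved is an ordered configuration space of the line, and each projection forgets points. These spaces and projections have smooth compactifications with relative normal crossings boundary. By Abhyankar's lemma, lisse sheaves on them are tame. Hence they have the same geometric monodromy group on both fibers, and their direct images with compact support are lisse \cite[XIII]{SGA1}. The divisor $\Res=0$ in $X\times X$ also has relative normal crossings. So direct images from the strata commute with specialization \cite[Th.\ finitude, Appendice]{SGA45}, and therefore so do duality, perverse truncation and intermediate extension.
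\end{proof}

If the isomorphism class of a constituent $P$ is fixed by Frobenius, we normalize $P$ to be pure of weight $n$. For $P=\cD_\rho$ we can then take $t_P=D_\rho$. Sawin's quantitative sheaf theory \cite[Theorem 1.2 and \S\S6--7]{S} bounds the number and complexity of the constituents independently of $q$, and gives
\begin{equation}\label{orth}
\|t_P\|_2^2=1+O(q^{-1/2}),\qquad \langle t_P,t_{P'}\rangle\ll q^{-1/2}\quad(P\not\cong P').
\end{equation}

\begin{lemma}\label{expand}
Let $A$ be a scalar multiple of $t_K$ with $\|A\|_2\ll1$. Then
$A\approx\sum_P\langle A,t_P\rangle t_P$, summed over the Frobenius-stable constituents of $K$. If $\rho$ is irreducible and $\cD_\rho$ is not a constituent of $K$, then $\tau(D_\rho A)\ll q^{-1/2}$.
\end{lemma}
\begin{proof}
Constituents which are moved by Frobenius do not contribute to the trace function, so $A=\sum c_Pt_P$. For large $q$, \eqref{orth} forces $c_P\ll1$. Both statements now follow from \eqref{orth}.
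\end{proof}

\section{Functional Equations and Degree Two}\label{fe}

Let $W_k(n)$ be the number of closed walks of length $k$ from a given vertex of the $n$-regular tree. We will prove the following.

\begin{theorem}\label{main}
For all $n\geq1$, $k\geq2$ and $q\equiv1\bmod4$,
\begin{equation}\label{mainbound}
\left|T_k(n,q)-\frac{W_k(n)}{n^{k+1}}\,q^{n(k/2+1)}\right|\leq\frac{(6k)^{kn}}{n^k}\,q^{n(k/2+1)-1/2}.
\end{equation}
If $n\geq2$ is fixed and $q\to\infty$, then the empirical eigenvalue distribution of $M/\sqrt N$ converges to the density \eqref{density}. If $n\to\infty$ and $n=o(\log q)$, then it converges to the semicircle density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$.
\end{theorem}

The main step is an estimate for twisted cyclic sums.

\begin{theorem}\label{free}
Let $m\geq0$, and let $\rho_0,\ldots,\rho_m$ be irreducible representations of $S_n$, with $\rho_1,\ldots,\rho_m$ nontrivial. Then
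\[
\tau(D_{\rho_0}JD_{\rho_1}J\cdots D_{\rho_m}J)\ll q^{-1/2}.
\]
\end{theorem}

We begin with $J$ alone. As in \cite[\S3]{W}, we fix the two neighbors of one variable, compare the sum over that variable with an L-function, and read the functional equation as a relation among coefficients. The resulting equation has sign $-1$. An identity with this sign is also the basis of the bound over $\Z$ in \cite{JLT}.

\begin{prop}\label{involution}
We have $\|J\|\ll1$ and $J^2\approx1$.
\end{prop}
\begin{proof}
For $f,g\in H_n$ put $G_m(f,g)=\sum_{h\in H_m}\res{fg}{h}$, and let
\[
G(u;f,g)=\sum_{m\geq0}G_m(f,g)u^m=\prod_P\Big(1+\res{fg}Pu^{\deg P}\Big).
\]
Let $\nu(m,n)$ be the norm of the matrix $G_m$ on $H_n$. It is the squared norm of the matrix of symbols on $H_m\times H_n$, so $\nu(m,n)=\nu(n,m)$. We prove by induction on $n$ that $\nu(m,n)\ll q^m$ for $m\geq n$. The case $n=0$ is trivial.

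Let $n\geq1$, and suppose that $f,g$ are coprime. The L-function of $\res{fg}{\cdot}$ is $(1-u)L(u)$, where $L$ has degree $2n-2$ and $L(u)=(qu^2)^{n-1}L(1/(qu))$. Comparing Euler products gives
\begin{equation}\label{euler}
G(u;f,g)=\frac{(1-u)B(u)}{\prod_{P\mid f}(1-u^{2\deg P})\prod_{P\mid g}(1-u^{2\deg P})},
\end{equation}
where $B(u)=(1-qu^2)L(u)=\sum_i B_i(f,g)u^i$. The functional equation becomes
\begin{equation}\label{anti}
B_{2n-i}=-q^{n-i}B_i,\qquad\text{and in particular } B_n=0.
\end{equation}
Regard $B_i$ as a matrix which vanishes at pairs that are not coprime. Let $G_m'$ be obtained from $G_m$ by setting the entries at those pairs to zero. By \eqref{euler}, $G'_m$ is a sum of $O(1)$ matrices $DB_iD'$, with $i\leq m$ and $D,D'$ bounded and diagonal. Conversely, $B_i$ is a sum of the same kind in the $G'_j$ with $j\leq i$.

Let $\Pi_d$ be the coordinate projection onto the multiples of $d$. An element of $H_n$ has at most $2^n$ monic divisors, so Cauchy--Schwarz gives, for any matrices $A_d$,
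\begin{equation}\label{blocks}
\Big\|\sum_d\Pi_dA_d\Pi_d\Big\|\leq2^n\max_d\|A_d\|.
\end{equation}
Since $G_j'=\sum_d\mu(d)\Pi_dG_j\Pi_d$, the inductive hypothesis yields $\|G'_j\|\ll\nu(n,j)\ll q^n$ for $j<n$. Hence $\|B_i\|\ll q^n$ for $i<n$. By \eqref{anti}, $\|B_i\|\ll q^{\max(i,n)}$ for all $i$, and therefore
\begin{equation}\label{coprime}
\|G'_m\|\ll q^{\max(m,n)}\quad\text{for all }m.
\end{equation}
The same bound holds with $n$ replaced by any smaller positive degree.

Now let $f=df'$ and $g=dg'$ have greatest common divisor $d$, with $\deg d<n$. Then
\begin{equation}\label{gcd}
G(u;f,g)=G(u;f',g')\prod_{P\mid d}\Big(1+\res{f'}P\res{g'}Pu^{\deg P}\Big)^{-1}.
\end{equation}
So the part of $G_m$ with greatest common divisor $d$ is a sum of $O(1)$ matrices $DG'_jD'$ in degree $n-\deg d$, with $j\leq m$. For $m\geq n$ its norm is $O(q^m)$ by \eqref{coprime}. The diagonal entries of $G_m$ are at most $q^m$. Summing over $d$ by \eqref{blocks} completes the induction. Since $J^2=q^{-n}G_n$, we have $\|J\|\ll1$.

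The Riemann hypothesis gives $B_i(f,g)\ll q^{i/2}$. As $B_n=0$, \eqref{euler} shows that $G_n(f,g)\ll q^{(n-1)/2}$ for coprime $f,g$. For the $O(q^{2n-1})$ other pairs $f\neq g$, \eqref{gcd} gives $G_n(f,g)\ll q^{n/2}$. Finally $G_n(f,f)=q^n+O(q^{n-1})$. These three estimates give $\|J^2-1\|_2^2\ll q^{-1}$.
\end{proof}

For the rest of this section let $n=2$ and $D=D_{\sgn}$. Let
\[
\Gamma=\langle\,\gj,\gd\mid\gj^2=\gd^2=1\,\rangle
\]
be the infinite dihedral group. Substituting $J,D$ for $\gj,\gd$ in a word for $w\in\Gamma$ gives a real matrix $U_w$. By Proposition \ref{involution}, it is well defined up to $\approx$, and $U_wU_w^*\approx1$. The next proposition says that there are no further relations, even up to scalars.

\begin{prop}\label{dihedral}
If $w\neq1$, there is no sequence $q\to\infty$ along which $|\tau(U_w)|\to1$.
\end{prop}
\begin{proof}
If $w$ is conjugate to $\gj$ or $\gd$, then $\tau(U_w)\to0$. Otherwise $w=(\gj\gd)^{\pm m}$ with $m\geq1$. Suppose that $\tau(U_w)\to c=\pm1$ along some sequence, so that $\|U_w-c\|_2\to0$. Let $C_m$ be the Chebyshev polynomial of degree $m$. Then
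\[
C_m\big(\tfrac12(JD+DJ)\big)\approx\tfrac12(U_w+U_w^*).
\]
The matrix $\frac12(JD+DJ)$ is block diagonal, and one block is the restriction $J_+$ of $J$ to split polynomials. Hence all but $o(q^2)$ eigenvalues of $J_+$ approach the finite set $C_m^{-1}(c)$. We show that this is impossible.

The matrix $J_+$ is indexed by two-element subsets of $\F_q$. Using the resultant of binary quadratic forms, extend it to a matrix $\widetilde J$ indexed by two-element subsets of $\mathbb P^1(\F_q)$. Then $\widetilde J$ commutes with $\mathrm{PGL}_2(\F_q)$. Let $\theta$ be a character of $\F_q^\times$ with $\theta^4\neq1$. Put $e_\theta(\{x,y\})=\theta((x-y)^2)$, with value $0$ on pairs containing $\infty$. Up to scalars, $e_\theta$ is the only function which transforms by $\theta^2(\alpha)$ under the maps $x\mapsto\alpha x+\beta$. It is therefore an eigenvector of $\widetilde J$. It generates an irreducible principal series representation of dimension $q+1$, whose isomorphism class determines $\{\theta^2,\theta^{-2}\}$.

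Evaluating at $\{0,1\}$ shows that the eigenvalue is $(\Sigma(\theta)+\Sigma(\theta\chi))/(2q)$, where
\[
\Sigma(\theta)=\sum_{g\in H_2}\chi(g(0)g(1))\,(\theta\chi)(\disc g)=q\,\frac{\mathfrak g(\theta\chi)^2}{\mathfrak g(\theta)^2}.
\]
Here $\mathfrak g$ is the Gauss sum, and the second equality is the two-dimensional Selberg sum evaluated by Evans \cite{E}. So the eigenvalue is the real part of $\mathfrak g(\theta\chi)^2/\mathfrak g(\theta)^2$. As $q\to\infty$, the ratios $\mathfrak g(\theta\chi)/\mathfrak g(\theta)$ become uniformly distributed on the unit circle \cite[Theorem 9.5]{K1}. Thus $\widetilde J$ has $(\frac14+o(1))q^2$ eigenvalues whose limiting distribution has no atoms. We obtain $J_+$ from $\widetilde J$ by deleting $q$ rows and columns, which changes the number of eigenvalues in any interval by $O(q)$. This is a contradiction.
\end{proof}

\section{Vanishing Cycles and Irreducibility}\label{vc}

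In this section kernels are taken over $\C$, in the classical topology. We follow their vanishing cycles through convolution. For $n=1$ this is a basic step in Katz's theory of middle convolution \cite{K2}. The computation of vanishing cycles on configuration spaces by factorizing over disjoint discs is familiar from \cite{BFS}.

Fix $y=\{y_1,\ldots,y_n\}$, and small open discs $\Delta_i$ about the $y_i$ with disjoint closures. Fix half-open horizontal segments $I_i=[y_i,y_i+\eta)$ with closures in $\Delta_i$. For a kernel $K$ define
\[
\Phi(K)=R\Gamma_c\big(I_1\times\cdots\times I_n,\ K(\,\cdot\,,y)\big)[-n].
\]
If $K$ is perverse, then $K(\,\cdot\,,y)[-n]$ is perverse on $\prod\Delta_i$, for the stratification by the divisors $x_i=y_i$. The strata have abelian fundamental groups. So a simple perverse sheaf there is an external product of simple perverse sheaves on the $\Delta_i$. Each factor is a skyscraper, a nontrivial rank one local system on the punctured disc, or the constant sheaf. The functor $R\Gamma_c(I_i,\cdot)$ sends the first two to a line in degree $0$, and the third to zero.

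It follows that $\Phi$ is an exact functor from perverse kernels to vector spaces. Moreover, $\Phi(P)=0$ exactly when every local composition factor of $P$ is constant in some variable. This condition is preserved by $P\mapsto P^*$, since near $(y,y)$ a kernel is pulled back by the differences of corresponding roots. Note also that $\Phi(\cD_\rho)=\rho\neq0$.

Let $\Omega\subseteq\C$ be a disjoint union of open topological discs which contains $\Omega_0=\bigcup\Delta_i$. We allow $\Omega=\C$. Call $z\in X$ \emph{balanced} for $\Omega$ if it has as many points as $y$ in each component of $\Omega$. A convolution $K=K_0\circ\cdots\circ K_m$ is a direct image from the space of tuples $(x,z_1,\ldots,z_m,y')$. Restricting to the open set where all entries are balanced defines a complex $K^\Omega$ on the balanced pairs $(x,y')$, with a natural map to the restriction of $K$.

\begin{lemma}\label{local}
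The natural map $\Phi(K^{\Omega_0})\to\Phi(K^\Omega)$ is an isomorphism. Hence so is $\Phi(K^\Omega)\to\Phi(K)$.
\end{lemma}
\begin{proof}
The cone is the compactly supported cohomology of the tuples with $x\in\prod I_i$ and $y'=y$ which are balanced for $\Omega$ but not for $\Omega_0$. Partition these into locally closed pieces according to the numbers $|z_c\cap\Delta_i|$. Each $z_c$ has $n$ points and there are $n$ discs. So on each piece there are indices $c$ and $i$ such that $z_c$ does not meet $\Delta_i$.

Choose an isotopy $h_r$ of $\C$, for $0\leq r<\eta$, supported in $\Delta_i$ and with $h_r(y_i)=y_i+r$. Starting from a tuple with $x_i=y_i$, apply $h_r$ to $x,z_1,\ldots,z_{c-1}$, and leave the other entries alone. This identifies the piece with the product of $[0,\eta)$ and its slice $x_i=y_i$. Since $h_r$ fixes $z_c$, every consecutive pair of entries stays in one stratum as $r$ varies. So the complex has locally constant cohomology along each copy of $[0,\eta)$. The compactly supported cohomology of a half-open interval vanishes, and hence so does that of the piece.
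\end{proof}

\begin{lemma}\label{ideal}
If $\Phi(K')=0$, then $\Phi(K\circ K')=0$ for every kernel $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{local} we may restrict the middle variable $z$ to $\prod\Delta_i$. We may then replace $K'(\,\cdot\,,y)$ by one of its local composition factors, which is constant in the coordinate belonging to some $\Delta_i$. Apply the isotopy $h_r$ to $x$ and $z$, and conclude as before.
\end{proof}

\begin{lemma}\label{tensor}
For a chain $K=K(\rho_1,\ldots,\rho_m)$, the complex $\Phi(K)$ is concentrated in one degree, where it is $V=\rho_1\otimes\cdots\otimes\rho_m$.
\end{lemma}
\begin{proof}
First let $n=1$. The stalk of $\cJ\circ\cJ$ at $(x,y)$ is the compactly supported cohomology of $\C\setminus\{x,y\}$ with coefficients in the local system of $\sqrt{(z-x)(z-y)}$. Its $H^1_c$ is the line coming from $z=\infty$, which is constant in $(x,y)$. Its $H^2_c$ is a line if $x=y$ and zero otherwise. So, up to shifts, $\cJ\circ\cJ$ is an extension of the identity kernel by a constant one. By Lemma \ref{ideal}, deleting the last two factors of a power of $\cJ$ changes $\Phi$ only by a shift. Both $\cJ$ and the identity kernel have one-dimensional $\Phi$, so the same holds for every power.

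For general $n$, restrict to $\Omega_0$. The roots are then ordered by the discs, so the local systems $\rho_c$ become constant. The factors of the resultant which involve two different discs have single-valued square roots. Hence $K^{\Omega_0}$ is $V$ tensored with an external product of $n$ chains of degree one, one for each disc $\Delta_i\cong\C$. Lemma \ref{local} completes the proof.
\end{proof}

We now translate Proposition \ref{dihedral} into a statement about sheaves. Let $n=2$. For $\epsilon\in\{0,1\}^m$ put
\[
K_\epsilon=K(\sgn^{\epsilon_1},\ldots,\sgn^{\epsilon_m}),\qquad
w(\epsilon)=\gj\,\gd^{\epsilon_1}\gj\cdots\gd^{\epsilon_m}\gj\in\Gamma.
\]
Since $\Phi(K_\epsilon)$ is a line, exactly one constituent $Q_\epsilon$ of $K_\epsilon$ has $\Phi\neq0$, and it occurs once.

\begin{prop}\label{distinct}
If $Q_\epsilon\cong Q_{\epsilon'}$, then $w(\epsilon)=w(\epsilon')$. If $Q_\epsilon$ is isomorphic to $\cD_1$ or $\cD_{\sgn}$, then $w(\epsilon)\in\{1,\gd\}$.
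\end{prop}
\begin{proof}
We pass to $\F_q$ by Lemma \ref{specialize}. Let $U=JD^{\epsilon_1}J\cdots D^{\epsilon_m}J$, and let $P\not\cong Q_\epsilon$ be a Frobenius-stable constituent of $K_\epsilon$. Then $\Phi(P^*)=0$, so $\Phi(K_\epsilon\circ P^*)=0$ by Lemma \ref{ideal}. In particular, $\cD_1$ is not a constituent of $K_\epsilon\circ P^*$. Since $\|Ut_P^*\|_2\leq\|U\|\,\|t_P\|_2\ll1$, Lemma \ref{expand} gives $\langle U,t_P\rangle\ll q^{-1/2}$.

Now apply Lemma \ref{expand} to $U$. As $\|U\|_2\to1$, we get $U\approx c\,t_{Q_\epsilon}$ with $|c|\to1$. So if $Q_\epsilon\cong Q_{\epsilon'}$, then $|\langle U_{w(\epsilon)},U_{w(\epsilon')}\rangle|\to1$, and Proposition \ref{dihedral} gives $w(\epsilon)=w(\epsilon')$. The second statement follows in the same way, with $1$ or $D$ in place of $U_{w(\epsilon')}$.
\end{proof}

Return to general $n\geq2$, and let $V=\rho_1\otimes\cdots\otimes\rho_m$. For a transposition $s\in S_n$, let $V_{s,\epsilon}$ be the tensor product of the $(-1)^{\epsilon_c}$-eigenspaces of $s$ on the $\rho_c$. Giving $V_{s,\epsilon}$ the degree $w(\epsilon)$ defines a $\Gamma$-grading of $V$. Call a subspace \emph{homogeneous} if it is graded for every transposition $s$.

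\begin{lemma}\label{irreducible}
If all the $\rho_c$ are irreducible and nontrivial, then the only homogeneous subspaces of $V$ are $0$ and $V$.
\end{lemma}
\begin{proof}
Put $a=\gj\gd\gj$ and $b=\gd$. Then $w(\epsilon)=a^{\epsilon_1}b^{\epsilon_2}a^{\epsilon_3}\cdots\gj^{m+1}$. So we may take the degree to be $a^{\epsilon_1}b^{\epsilon_2}a^{\epsilon_3}\cdots$. The decomposition of $V$ is the same for any two involutions $a,b$ whose product has infinite order.

We use induction on $m$, the case $m=0$ being trivial. Write $V=V_{\rm o}\otimes V_{\rm e}$, collecting the odd- and even-numbered factors. Let $Z$ be homogeneous. The character $a\mapsto-1$, $b\mapsto1$ shows that $Z$ is stable under $s$ acting diagonally on $V_{\rm o}$, and the same holds for $V_{\rm e}$. So $Z$ is stable under $S_n\times S_n$, which settles $m=1$. All transpositions are conjugate. Hence, for any two transpositions $s,s'$, the space $Z$ is also graded when we use $s$ on the odd factors and $s'$ on the even factors.

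Let $m\geq2$ and fix $s'$. Let $E\subseteq V_{\rm e}$ be the tensor product of the $(-1)$-eigenspaces of $s'$. The reduced word $aba\cdots$ of length $m$ arises only from $\epsilon=(1,\ldots,1)$. So $V_{s',(1,\ldots,1)}$ is a full graded piece of $V$. It lies in $V_{\rm o}\otimes E$, and it is nonzero because the $\rho_c$ are nontrivial. The gradings are orthogonal for invariant inner products on the $\rho_c$, so $Z^\perp$ is homogeneous too. At least one of $Z$ and $Z^\perp$ meets this piece nontrivially. After exchanging them if necessary, we may assume that
\[
Z'=Z\cap(V_{\rm o}\otimes E)\neq0,
\]
and we must show that $Z=V$.

For every $s$, the space $V_{\rm o}\otimes E$ is graded for the pair $(s,s')$, with degrees
\[
a^{\epsilon_1}b\,a^{\epsilon_3}b\,a^{\epsilon_5}\cdots=\big(a^{\epsilon_1}(bab)^{\epsilon_3}a^{\epsilon_5}\cdots\big)\,b^{\lfloor m/2\rfloor}.
\]
The product of $a$ and $bab$ has infinite order. So these are exactly the gradings of $V_{\rm o}=\rho_1\otimes\rho_3\otimes\cdots$ as a product of $\lceil m/2\rceil<m$ factors. By induction and Burnside's theorem, the projections onto their graded pieces generate $\mathrm{End}(V_{\rm o})$. These projections preserve $Z'$. Hence $Z$ contains $V_{\rm o}\otimes e$ for some nonzero $e\in E$.

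In particular, the subspace
\[
Z''=\{v\in\rho_2\otimes\cdots\otimes\rho_m:\ \rho_1\otimes v\subseteq Z\}
\]
is nonzero. It is also homogeneous. Indeed, if $u\in\rho_1$ is an eigenvector of $s$, then the graded components of $u\otimes v$ are the products of $u$ with the graded components of $v$. By induction $Z''=\rho_2\otimes\cdots\otimes\rho_m$, so $Z=V$.
\end{proof}

\begin{prop}\label{nodiagonal}
Let $n\geq2$, and let $\rho_1,\ldots,\rho_m$ be irreducible and nontrivial. Then no $\cD_\rho$ is a constituent of $K=K(\rho_1,\ldots,\rho_m)$.
\end{prop}
\begin{proof}
By Lemma \ref{tensor}, one perverse cohomology sheaf $F$ of $K$ has $\Phi(F)=V$, and $\Phi$ kills the others. We claim that $\Phi(F')$ is homogeneous for every perverse subsheaf $F'\subseteq F$.

Let $s$ exchange $i$ and $i'$. Choose a topological disc $\Delta$ which contains $\Delta_i$ and $\Delta_{i'}$ and is disjoint from the other discs. Let $\Omega=\Delta\cup\Omega_0$. On configurations balanced for $\Omega$, the monodromy of $\rho_c$ is generated by $s$. So $\rho_c$ splits into copies of the trivial and sign local systems of the two points in $\Delta$. As in Lemma \ref{tensor}, the resultant contributes no monodromy between different components. Identifying $\Delta$ with $\C$, we obtain
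\begin{equation}\label{split}
K^\Omega\cong\bigoplus_\epsilon\,(K_\epsilon\boxtimes A)\otimes V_{s,\epsilon},
\end{equation}
where $A$ is the external product of $n-2$ chains of degree one. The map $K^{\Omega_0}\to K^\Omega$ respects this splitting of the coefficients. So $\Phi$ sends the summand indexed by $\epsilon$ to the subspace $V_{s,\epsilon}$ of $V$.

Consider the perverse sheaves on the balanced pairs which are smooth along the strata. Let $\mathcal C$ be the quotient of this category by the Serre subcategory killed by $\Phi$. The simple objects of $\mathcal C$ are the simple perverse sheaves with $\Phi\neq0$, and non-isomorphic ones remain non-isomorphic. Let $A_0$ be the unique constituent of $A$ with nonzero vanishing cycles. By Lemma \ref{local} and \eqref{split}, we have an isomorphism in $\mathcal C$:
\begin{equation}\label{semisimple}
F\cong\bigoplus_\epsilon\,(Q_\epsilon\boxtimes A_0)\otimes V_{s,\epsilon}.
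\end{equation}
The right side is semisimple. By Proposition \ref{distinct}, summands with different $w(\epsilon)$ have no simple factor in common. Hence every subobject is the direct sum of its intersections with the parts of fixed $w(\epsilon)$. Applying $\Phi$ proves the claim.

By Lemma \ref{irreducible}, $\Phi(F')$ is always $0$ or $V$. So $K$ has exactly one constituent with $\Phi\neq0$, and it occurs once. If $\cD_\rho$ were a constituent, it would be this one, and $F\cong\cD_\rho$ in $\mathcal C$. Take $\epsilon=(1,\ldots,1)$, for which $V_{s,\epsilon}\neq0$. By \eqref{semisimple}, $Q_\epsilon\boxtimes A_0$ would be a composition factor of the restriction of $\cD_\rho$. Then $Q_\epsilon$ would be $\cD_1$ or $\cD_{\sgn}$. But $w(\epsilon)=(\gj\gd)^m\gj$ is neither $1$ nor $\gd$, which contradicts Proposition \ref{distinct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
If $n=1$, then $m=0$, and $J$ has zero diagonal. Let $n\geq2$. By Proposition \ref{involution}, $\|JD_{\rho_1}J\cdots D_{\rho_m}J\|_2\ll1$. By Proposition \ref{nodiagonal} and Lemma \ref{specialize}, $\cD_{\rho_0}$ is not a constituent of the corresponding chain over $\overline\F_q$. Now apply Lemma \ref{expand}.
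\end{proof}

\section{Computing the Moments}\label{moments}

We first fix $n$ and $k$. Let $\mathcal A$ be the free product of two algebras with traces: the class functions on $S_n$ with the uniform average, and the algebra generated by an involution $\gj$ of trace zero. Its trace $\tau_{\mathcal A}$ is characterized by vanishing on every nonempty alternating product of $\gj$ and nontrivial irreducible characters.

Any product of the matrices $J$ and $D_\rho$ can be reduced, up to $\approx$, to a linear combination of the identity and such alternating products. The reduction uses $D_\rho D_{\rho'}=D_{\rho\otimes\rho'}$ and Proposition \ref{involution}, and its coefficients are the same as in $\mathcal A$. If an alternating product contains $J$, a cyclic rotation turns it into a combination of the products in Theorem \ref{free}. Otherwise it is a single $D_\rho$, with trace $O(q^{-1})$. So $\tau$ agrees with $\tau_{\mathcal A}$ on every product, up to $O(q^{-1/2})$.

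Let $p\in\mathcal A$ be the indicator function of the $n$-cycles. It is a projection of trace $1/n$, and it corresponds to the primes in $H_n$. We use the free compression theorem of Nica and Speicher \cite[Lecture 14]{NS}. It states that if $p$ is a projection of trace $1/n$ which is free from a self-adjoint element $x$, then $n\,pxp$, in the algebra $p\mathcal Ap$ with trace $n\tau_{\mathcal A}$, is distributed as a sum of $n$ free copies of $x$. For $x=\gj$, this sum is the adjacency operator of the Cayley graph of the free product of $n$ groups of order two. That graph is the $n$-regular tree. Hence $\tau_{\mathcal A}((p\gj)^k)=W_k(n)/n^{k+1}$, and
\begin{equation}\label{weak}
T_k(n,q)=\Big(\frac{W_k(n)}{n^{k+1}}+O(q^{-1/2})\Big)q^{n(k/2+1)}.
\end{equation}

It remains to make the constant explicit. Let $R$ be the standard representation of $S_n$, of dimension $n-1$. Then
\[
n\,p(\sigma)=\det(1-\sigma\mid R)=\sum_{i=0}^{n-1}(-1)^i\tr(\sigma\mid\wedge^iR).
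\]
So $n^kT_k(n,q)$ is a signed sum of traces of Frobenius on the compactly supported cohomology of $X^k$. The coefficients are the cyclic tensor product of $k$ copies of $\cJ$, tensored with local systems of total rank $2^{k(n-1)}$. By the proof of Lemma \ref{specialize}, the Betti numbers can be computed over $\C$.

We use the cells of Fox and Neuwirth \cite{FN}. A point of $X^k(\C)$ consists of $kn$ complex numbers, each labeled by the factor to which it belongs. Order them by real part, then imaginary part, then label. Record the sequence of labels. For each consecutive pair, record also whether the two numbers are equal, are distinct with the same real part, or have different real parts. This divides $X^k(\C)$ into at most $(3k)^{kn}$ open cells, and our sheaves are constant on each cell. So the Betti numbers sum to at most $(6k)^{kn}$.

By the trace formula and Deligne's theorem \cite{D}, there are at most $(6k)^{kn}$ numbers $\alpha$, each with absolute value an integral power of $q^{1/2}$, such that
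\[
n^kT_k(n,q^r)=\sum_\alpha\pm\,\alpha^r\qquad(r\geq1),
\]
with signs independent of $r$. Compare this with \eqref{weak} over $\F_{q^r}$, as $r\to\infty$. If a finite sum $\sum c_\beta\beta^r$ with distinct $\beta$ is $O(Y^r)$, then $c_\beta=0$ whenever $|\beta|>Y$. So the terms with $|\alpha|\geq q^{n(k/2+1)}$ add up exactly to the main term, for every $r$. At $r=1$, each remaining term has absolute value at most $q^{n(k/2+1)-1/2}$. This proves \eqref{mainbound}.

Finally, $N=(q^n/n)(1+O(q^{-n/2}))$ with an absolute implied constant. For $k\geq2$, the $k$th moment of the eigenvalue distribution of $M/\sqrt N$ is therefore
\[
\frac{T_k(n,q)}{N^{k/2+1}}=\frac{W_k(n)}{n^{k/2}}+O_k\big((6k)^{kn}q^{-1/2}\big),
\]
uniformly in $n$ and $q$. The first moment is zero. The error tends to zero if $n$ is fixed and $q\to\infty$, and also if $n=o(\log q)$. For fixed $n\geq2$, the numbers $W_k(n)/n^{k/2}$ are the moments of the density \eqref{density} \cite{Ke,Mc}. As $n\to\infty$ they tend to the moments of the semicircle law. Both laws have compact support, so convergence of moments implies weak convergence. This proves Theorem \ref{main}.

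\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BFS} R.~Bezrukavnikov, M.~Finkelberg, and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math., vol.~1691, Springer, 1998.

\bibitem{BR} F.~P. Boca and M.~Radziwi{\l}{\l}, \emph{Limiting distribution of eigenvalues in the large sieve matrix}, J. Eur. Math. Soc. \textbf{22} (2020), 2287--2329.

\bibitem{SGA45} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math., vol.~569, Springer, 1977.

\bibitem{D} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{ES} J.~Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem{E} R.~J. Evans, \emph{The evaluation of Selberg character sums}, Enseign. Math. \textbf{37} (1991), 235--248.

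\bibitem{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{HB} D.~R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{Ho} A.~T.~N. Hoang, \emph{Fox--Neuwirth cells, quantum shuffle algebras, and character sums of the resultant}, arXiv:2308.01410.

\bibitem{JLT} Y.~Jiang, Y.-K. Lau, and Z.~Tang, \emph{The quadratic large sieve on dyadic intervals}, arXiv:2612.48721.

\bibitem{K1} N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies, vol.~116, Princeton University Press, 1988.

\bibitem{K2} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies, vol.~139, Princeton University Press, 1996.

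\bibitem{K3} N.~M. Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Studies, vol.~159, Princeton University Press, 2005.

\bibitem{Ke} H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{Ku} D.~Kunisky, \emph{Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs}, arXiv:2303.16475.

\bibitem{Ma} Z.~Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem{Mc} B.~D. McKay, \emph{The expected eigenvalue distribution of a large regular graph}, Linear Algebra Appl. \textbf{40} (1981), 203--216.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser., vol.~335, Cambridge University Press, 2006.

\bibitem{R} O.~Ramar\'e, \emph{Eigenvalues in the large sieve inequality}, Funct. Approx. Comment. Math. \textbf{37} (2007), 399--427.

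\bibitem{S} W.~Sawin, with A.~Forey, J.~Fres\'an, and E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

\bibitem{W} I.~Whitehead, \emph{Affine Weyl group multiple Dirichlet series: type $\widetilde A$}, arXiv:1408.0937.

\end{thebibliography}

\end{document}
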